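# Improved bilinear Klein–Gordon estimates and the sharp $L^4$ Strichartz inequality up to dimension seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the sharp bilinear Klein–Gordon estimate of Cunanan and Shiraki in two ways. As a consequence we close the gap in their null-form estimates in all dimensions $d\ge3$, and show that the constant they expected there is wrong when $d=2$. We also find the sharp $L^4$ Strichartz constants for the Klein–Gordon equation in dimensions $4,6,7$ and for the wave equation in dimensions $6,7$.

## 1. Introduction

Let $d\ge2$, $m\ge0$, $\phi(\xi)=\sqrt{m^2+|\xi|^2}$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$ and $u_f=e^{it\phi(D)}f$. For $\beta>\frac{1-d}4$ put
$$\nu=\tfrac{d-1}2,\qquad \gamma=\tfrac{d-3}2+2\beta,\qquad \sigma=\nu+\gamma .$$
Thus $\gamma=0,1,2$ correspond to $\beta=\frac{3-d}4,\frac{5-d}4,\frac{7-d}4$. Write
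$$\mathcal Q(f,g)=\big\||\square|^\beta(u_f\overline{u_g})\big\|_{L^2(\mathbb R^{1+d})}^2,\qquad \|f\|=\|\phi(D)^{\frac{d-1}4+\beta}f\|_{L^2}.$$
For frequencies $\xi_1,\xi_2$ let
$$\phi_i=\phi(\xi_i),\quad v_i=\frac{\xi_i}{\phi_i},\quad S=\phi_1\phi_2-\xi_1\cdot\xi_2-m^2,\quad v_*=\sqrt{\frac S{S+2m^2}} .$$
For a kernel $K(\xi_1,\xi_2)$ let
$$[K]=\mathbf C\iint K\,|\hat f(\xi_1)|^2|\hat g(\xi_2)|^2\phi_1\phi_2\,d\xi_1d\xi_2,\qquad \mathbf C=2^{2\beta}(2\pi)^{\frac{1-5d}2}\frac{\Gamma(\gamma+1)}{\Gamma(\sigma+1)} .$$

### Previous results

The main theorem of Cunanan and Shiraki [CS] is
$$\mathcal Q(f,g)\le[v_*S^\gamma].\tag{1}$$
The case $m=0$ is due to Bez, Jeavons and Ozawa [BJO]. The principal use of (1) is to prove the sharp estimate
$$\mathcal Q(f,g)\le\mathbf F\,\|f\|^2\|g\|^2,\qquad \mathbf F=\frac{2^{d-3+4\beta}\,\Gamma(\frac d2)\Gamma(\frac{d-1}2+2\beta)}{\pi^{d/2}(d-2+2\beta)\Gamma(\frac{3d-5}2+2\beta)} .\tag{2}$$
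For general data, (2) requires $\gamma\ge0$. For $d\ge3$, the best results I know of are the following.

* **Klein–Gordon ($m>0$).** In [CS], (2) is proved for $f=g$ when $\gamma\in\{0,1\}$, and for radial $f,g$ when $\gamma\in[-\frac12,0]\cup[1,\infty)$. The cases $\beta=0$, $d=3,5$ are due to Quilodrán [Q] and Jeavons [J]. Cunanan and Shiraki expect (2) for radial data in the gap $0<\gamma<1$, but prove that it cannot be deduced from (1). They list the case $(\beta,d)=(0,4)$, $f=g$ as open.
* **Wave ($m=0$).** In [BJO], (2) is proved for radial data, and for $f=g$ when $0\le\gamma\le1$. The cases $\beta=0$, $d=3,4,5$ are due to Foschi [F1], Bez–Jeavons [BJ] and Bez–Rogers [BR]. It is shown in [BJ] that the method fails for $d\ge6$, and [BJO] remark that a new idea seems necessary for $\gamma>1$.

### New results

Inequality (1) has everywhere positive extremisers, so its kernel cannot be lowered pointwise. We show that it can be redistributed.

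Let $(\cdot)_L$ denote the rising factorial, and put
$$\mu_L=\frac{(-2\beta)_L}{(\sigma+1)_L},\qquad \varepsilon=1-|\mu_1|\in(0,1].$$
The pairs $(\xi_1,\xi_2)$ with given total energy and momentum form a sphere (Section 2). Let $\overline W$ be the average of a function $W(\xi_1,\xi_2)$ over this sphere.

**Theorem 1.** *Let $d\ge2$ and $\beta>\frac{1-d}4$. For every measurable $W>0$,*
$$\mathcal Q(f,g)\le\Big[v_*S^\gamma\big(1-\varepsilon+\varepsilon\,\overline W/W\big)\Big].\tag{3}$$
*If $d\ge3$, then*
$$\mathcal Q(f,g)\le\Big[S^\gamma\Big((1-\varepsilon)v_*+\varepsilon\,\frac{2|v_1||v_2|}{|v_1|+|v_2|}\Big)\Big].\tag{4}$$
*When $f=g$, both estimates also hold with $\varepsilon=1-|\mu_2|$.*

The choice $W=1$ gives (1). The next theorem lowers the power of $S$ by one and controls an additional term. Put
$$\mathcal N(f,g)=\sum_{1\le i<j\le d}\big\||\square|^{\beta-1}(\partial_iu_f\,\partial_j\overline{u_g}-\partial_ju_f\,\partial_i\overline{u_g})\big\|_{L^2}^2 .$$

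**Theorem 2.** *Let $d\ge3$ and $\gamma\ge1$. Then*
$$(\sigma+\nu-1)\,\mathcal Q(f,g)+4\gamma\,\mathcal N(f,g)\le2(\sigma-1)\,[\phi_1\phi_2S^{\gamma-1}].\tag{5}$$

**Theorem 3.** *Let $d\ge3$ and $m\ge0$. Then (2) holds, and $\mathbf F$ is optimal, in each of the following cases:*

*(a) $f=g$ and $0\le\gamma\le2$;*

*(b) $f,g$ are arbitrary, $0\le\gamma\le2$ and $\beta\le0$;*

*(c) $|\hat f|$ is radial, $g$ is arbitrary and $\gamma\ge0$.*

*If $m>0$, there are no nonzero extremisers. If $m=0$ and $1<\gamma\le2$, the extremisers in (a) are exactly $\hat f=C|\xi|^{-1}e^{-\alpha|\xi|+ix_0\cdot\xi}$ with $C\in\mathbb C$, $\operatorname{Re}\alpha>0$, $x_0\in\mathbb R^d$.*

Taking $\beta=0$ gives the following.

**Corollary.** *For $m\ge0$ and $d=4,6,7$, the best constant in*
$$\|e^{it\phi(D)}f\|_{L^4(\mathbb R^{1+d})}^4\le C_d\,\|\phi(D)^{\frac{d-1}4}f\|_{L^2}^4$$
*is*
$$C_4=\frac4{15\pi^2},\qquad C_6=\frac{64}{3465\pi^3},\qquad C_7=\frac1{420\pi^3}.$$

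To my knowledge, only the case $d=4$, $m=0$ was known.

Cunanan and Shiraki also expected (2) for radial data in the following two ranges. There it is false.

**Proposition 4.** *Let $m>0$ and consider radial $f=g$.*

*(i) If $d=2$ and $0<\gamma<1$, the best constant in (2) is strictly larger than $\mathbf F$.*

*(ii) If $d\ge3$ and $-1<\gamma<-\frac12$, then (2) fails for every finite constant.*

Together with [CS], this settles the radial problem for $d\ge3$ and all $\beta>\frac{1-d}4$. We do not treat general data for $\gamma>2$, which includes the $L^4$ inequality for $d\ge8$.

There are two further consequences.

* For $d=3$ and $\beta=0$, (4) gives $\|u_f\|_4^4\le\frac1{2\pi}\||D|^{1/4}\phi(D)^{1/4}f\|_2^4$. This is Quilodrán's inequality with the same constant and a smaller norm.
* For $d=4$ and $m=1$, [CS] prove $\|u_f\|_4^4\le\frac1{16\pi}(\|f\|_{H^1}^4-\|f\|_{H^{1/2}}^4)$. They ask whether $\frac1{16\pi}$ stays optimal when the last term is dropped. It does not. If $\|f\|_{H^1}=1$ and $z=\|f\|_{H^{1/2}}^2$, then $\|f\|_{H^{3/4}}^4\le z$. Hence $\|u_f\|_4^4\le\min\big(\frac{1-z^2}{16\pi},\frac{4z}{15\pi^2}\big)\le\frac3{64\pi}$.

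The reduction in Section 2 follows [F1, BJO, CS]. Modifying the quadrilinear form before estimating it, as we do in Section 4, is in the spirit of Foschi's work on the sphere [F2]. Lemma 7 adapts an argument from [F2, BJ].

## 2. Reduction to spheres

Let $p=(\phi(\xi),\xi)$, $dp=d\xi/\phi$, $F=\phi\hat f$ and $G=\phi\hat g$. For $p=(p^0,\vec p\,)$ write $\langle p,p'\rangle=p^0p'^0-\vec p\cdot\vec p\,'$.

For a pair with $S>0$, put $k=\sqrt{S/2}$ and $E=\sqrt{k^2+m^2}$. Then $v_*=k/E$, and $P=p_1+p_2=2EU$ with $\langle U,U\rangle=1$. The space $U^\perp$ is Euclidean for the product $z\cdot z'=-\langle z,z'\rangle$. Two pairs with sum $P$ can be written as
$$p_1=EU+k\omega,\quad p_2=EU-k\omega,\qquad p_3=EU+k\omega',\quad p_4=EU-k\omega',$$
with $\omega,\omega'$ in the unit sphere of $U^\perp$. We give this sphere its uniform probability measure $d\omega$, which defines $\overline W$.

Put $y=(1-\omega\cdot\omega')/2$. Then
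$$-\langle p_1-p_3,p_1-p_3\rangle=2(\langle p_1,p_3\rangle-m^2)=2Sy.$$
Computing in the rest frame of $P$ gives
$$\delta(P-p_3-p_4)\,dp_3dp_4=\tfrac12|\mathbb S^{d-1}|\,v_*k^{d-3}\,d\omega'.$$

For $a>-\nu$, let $\mathcal Y_a$ be the operator on the sphere with kernel $y^a$. By the Funk–Hecke and Rodrigues formulas, its eigenvalue on spherical harmonics of degree $L$ is
$$Y_a\frac{(-a)_L}{(2\nu+a)_L},\qquad Y_a=\int y^a\,d\omega'=\frac{\Gamma(\nu+a)\Gamma(2\nu)}{\Gamma(\nu)\Gamma(2\nu+a)}.\tag{6}$$
The duplication formula gives
$$\mathbf C=(2\pi)^{1-3d}2^{2\beta-\nu}|\mathbb S^{d-1}|Y_{2\beta},\qquad \mathbf F=(2\pi)^{2d}\mathbf CA_\gamma,\quad\text{where } A_\gamma=2^\gamma Y_\gamma .$$

Define the measure $d\Sigma(P)$ by $\mathbf Cv_*S^\gamma dp_1dp_2=d\Sigma(P)\,d\omega$, and set $H(\omega)=F(p_1)G(p_2)$. Then
$$[v_*S^\gamma K]=\iint K|H|^2\,d\omega\,d\Sigma .$$
By Plancherel's theorem,
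$$\mathcal Q=(2\pi)^{1-3d}\int(2Sy)^{2\beta}F(p_1)\overline{G(p_3)}\;\overline{F(p_4)}G(p_2)\,\delta(p_1-p_3-p_4+p_2)\prod dp_i .$$
In the coordinates above this reads
$$\mathcal Q=\frac1{Y_{2\beta}}\int d\Sigma\iint y^{2\beta}H(\omega)\overline{H(-\omega')}\,d\omega\,d\omega'.\tag{7}$$
Let $H_L$ be the component of $H$ of degree $L$. If $[v_*S^\gamma]<\infty$, then (7) converges absolutely, and (6) gives
$$\mathcal Q=\int d\Sigma\sum_{L\ge0}(-1)^L\mu_L\|H_L\|_2^2.\tag{8}$$
In particular, equality holds in (1) whenever $H$ is constant on each sphere.

## 3. Proof of Theorem 1

Replacing $F,G$ by their moduli does not decrease $\mathcal Q$. By monotone convergence we may therefore assume $[v_*S^\gamma]<\infty$.

Since $|2\beta|<2\nu+2\beta=\sigma+1$, the sequence $|\mu_L|$ is nonincreasing. Hence (8) gives
$$\mathcal Q\le\int d\Sigma\,\Big((1-\varepsilon)\|H\|_2^2+\varepsilon\Big|\int H\,d\omega\Big|^2\Big).$$
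If $f=g$, then $H$ is even, and this also holds with $\varepsilon=1-|\mu_2|$. Now $|\int H|^2\le\overline W\int|H|^2/W$ proves (3).

For $m=0$, (4) is (1). For $m>0$, take $W=\frac12(|v_1|^{-1}+|v_2|^{-1})$. It suffices to show that
$$\int|v_1|^{-1}d\omega\le v_*^{-1}.\tag{9}$$
This is a hyperbolic version of Newton's shell theorem.

View $p_1/m$ and $U$ as points of hyperbolic space $\mathbb H^d$, at distances $r_1$ and $r_U$ from $o=(1,0)$. Put $\cosh r_*=E/m$. Then $|v_1|^{-1}=\coth r_1$, $v_*^{-1}=\coth r_*$, and
$$\cosh r_1=\cosh r_*\cosh r_U+\sinh r_*\sinh r_U\cos\theta,$$
where $\theta$ is the angle between $\omega$ and a fixed direction.

This formula is symmetric in $r_*$ and $r_U$. So the left side of (9) is the mean of $\coth r$, with $r=\operatorname{dist}(\cdot,o)$, over a sphere of radius $r_U$ whose centre is at distance $r_*$ from $o$. For $d\ge3$,
$$\Delta_{\mathbb H^d}\coth r=(3-d)\frac{\cosh r}{\sinh^3r}\le0\qquad(r>0),$$
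and $\coth r\to+\infty$ at $o$. Thus $\coth r$ is superharmonic on $\mathbb H^d$, and the mean value inequality gives (9). ∎

## 4. Proof of Theorem 2

Put $a=2\beta-1=\gamma-\nu$. Since $\nu\ge1$ and $\gamma\ge1$,
$$\sigma=2\nu+a\ge2,\qquad |a|\le\sigma-2,\qquad Y_a/Y_{a+1}=\sigma/\gamma .$$
We may assume that the right side of (5) is finite. Then so is $[v_*S^\gamma]$, because $S\le2\phi_1\phi_2$.

By Plancherel's theorem, $4\mathcal N$ is given by (7) with the extra factor
$$B=\frac{(\xi_1\wedge\xi_3)\cdot(\xi_4\wedge\xi_2)}{(Sy)^2}.$$
To justify this, note that $\phi_1\phi_3-m^2\ge|\xi_1||\xi_3|$ implies $|\xi_1\wedge\xi_3|^2\le2\phi_1\phi_3Sy$, and likewise for $\xi_4\wedge\xi_2$. Since $\mathcal Y_a$ is bounded on $L^2$, the integral of the absolute values is at most a constant times $[\phi_1\phi_2S^{\gamma-1}]$.

We first compute $B$ on a fixed sphere. Define $n\in U^\perp$ by $z^0=n\cdot z$ for all $z\in U^\perp$, so that $(U^0)^2=1+|n|^2$. Put
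$$\Lambda=n\cdot\omega,\qquad V(\omega)=n-\Lambda\omega,\qquad \varrho=\frac{m^2}{k^2},\qquad \ell=\frac{\omega-\omega'}{|\omega-\omega'|}.$$
Let $R=I-2\ell\otimes\ell$ be the reflection of $U^\perp$ that exchanges $\omega$ and $\omega'$.

**Lemma 5.** $\;yB=V(\omega)\cdot RV(\omega')-(1-y)+\varrho\big(|n|^2-(n\cdot\ell)^2\big)$.

*Proof.* Let $w=(\omega+\omega')/2$. Then $\omega,\omega'=w\pm\sqrt y\,\ell$, with $w\perp\ell$ and $|w|^2=1-y$. With arrows denoting spatial parts,
$$\xi_1\wedge\xi_3=2k\sqrt y\;\vec\ell\wedge(E\vec U+k\vec w),\qquad \xi_4\wedge\xi_2=2k\sqrt y\;\vec\ell\wedge(E\vec U-k\vec w).$$
Since $S=2k^2$ and $E^2/k^2=1+\varrho$, it follows that
$$yB=(1+\varrho)|\vec\ell\wedge\vec U|^2-|\vec\ell\wedge\vec w|^2 .$$
Using $\vec p\cdot\vec p\,'=p^0p'^0-\langle p,p'\rangle$, these Gram determinants are
$$|\vec\ell\wedge\vec U|^2=|n|^2-(n\cdot\ell)^2,\qquad |\vec\ell\wedge\vec w|^2=(1-y)\big(1+(n\cdot\ell)^2\big)+(n\cdot w)^2 .$$
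On the other hand,
$$V(\omega)\cdot RV(\omega')=n\cdot Rn-(n\cdot\omega)(n\cdot\omega')=|n|^2-(2-y)(n\cdot\ell)^2-(n\cdot w)^2 .$$
Comparing these expressions proves the lemma. ∎

The next operator is a conformal intertwining operator. Spectra of such operators are known [BÓØ], but we give a direct proof of what we need.

**Lemma 6.** *On $L^2$ tangent vector fields on the sphere, the operator $\mathcal IT(\omega)=\int y^aRT(\omega')\,d\omega'$ has norm at most $Y_a(\sigma-1)/\sigma$.*

*Proof.* The operator is bounded and self-adjoint. Let $\Pi$ be the tangential projection at $\omega$. For $T'=T(\omega')$,
$$RT'=\Pi\Big(T'+\frac{\omega\cdot T'}{2y}\,\omega'\Big),\qquad T'\cdot\nabla_{\omega'}y^a=-\tfrac a2\,y^{a-1}\,\omega\cdot T' .$$
For smooth $T$, integration by parts gives
$$a\,\mathcal IT=\Pi\,\mathcal Y_a\big((a+1)T+\omega\operatorname{div}T\big).\tag{10}$$
This is immediate for $a>1$, and extends to all $a>-\nu$ by analyticity. In the formulas below, the case $a=0$ follows by continuity.

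Let $e_L$ be the eigenvalues (6). For $L\ge1$ put
$$\eta_L=-e_L/a=Y_a\,(1-a)_{L-1}/(\sigma)_L .$$
Since $|a|\le\sigma$, we have $|\eta_L|\le Y_a/\sigma$.

*Gradient fields.* Let $Z$ be a homogeneous harmonic polynomial of degree $L\ge1$, and let $T=\nabla Z-LZ\omega$ be its spherical gradient. Then $\operatorname{div}T=-L(L+2\nu-1)Z$, so
$$(a+1)T+\omega\operatorname{div}T=(a+1)\nabla Z-L(L+\sigma)Z\omega .$$
The components of $\nabla Z$ are spherical harmonics of degree $L-1$. Those of $Z\omega-\nabla Z/(2L+2\nu-1)$ are spherical harmonics of degree $L+1$. Therefore
$$\Pi\mathcal Y_a(Z\omega)=\frac{e_{L-1}-e_{L+1}}{2L+2\nu-1}\,T=\frac{(\sigma+a)\,e_{L-1}}{(\sigma+L-1)(\sigma+L)}\,T .$$
By (10),
$$a\,\mathcal IT=e_{L-1}\Big(a+1-\frac{L(\sigma+a)}{\sigma+L-1}\Big)T=-(\sigma-1)e_LT .$$
Thus $\mathcal IT=(\sigma-1)\eta_LT$, which gives the bound on gradient fields.

*Divergence-free fields.* These form the orthogonal complement of the gradient fields, so they are preserved by $\mathcal I$. Their Cartesian components have mean zero. By (10),
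$$\mathcal IT=-(a+1)\,\Pi\sum_{L\ge1}\eta_LT_L,$$
where $T_L$ is the componentwise projection onto degree $L$. Since $|a+1|\le\sigma-1$, the bound follows. ∎

By Lemma 5, the left side of (5) equals
$$\int d\Sigma\iint(K_1+K_2+K_3)\,H(\omega)\overline{H(-\omega')}\,d\omega\,d\omega',$$
where
$$K_1=\frac{(2\sigma-1)y^{a+1}-\gamma y^a}{Y_{a+1}},\qquad K_2=\frac{\gamma y^a\,V(\omega)\cdot RV(\omega')}{Y_{a+1}},\qquad K_3=\frac{\gamma\varrho\,y^a(|n|^2-(n\cdot\ell)^2)}{Y_{a+1}} .$$
We estimate the three terms on each sphere. Note that $|V|^2$ and $\Lambda^2$ are even in $\omega$.

**The term $K_1$.** By (6), its eigenvalues are $\lambda_0=\sigma-1$ and, for $L\ge1$,
$$\lambda_L=-\frac{(-a)_{L-1}}{(\sigma+1)_L}\Big\{L(L+\sigma-1)+\sigma-1+a(\sigma-1-L)\Big\}.$$
Since $|a|\le\sigma-2$,
$$|\lambda_1|\le\frac{2\sigma-1+(\sigma-2)^2}{\sigma+1}\le\sigma-1 .$$
The expression in braces has modulus at most $(L+1)(L+\sigma-1)+(\sigma-2)(L+\sigma-1)=(L+\sigma-1)^2$. So for $L\ge2$,
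$$|\lambda_L|\le(\sigma-2)\,\frac{(\sigma-1)_{L-2}}{(\sigma+1)_{L-2}}\,\frac{L+\sigma-1}{L+\sigma}\le\sigma-2.\tag{11}$$
Hence $K_1$ contributes at most $(\sigma-1)\int|H|^2$.

**The term $K_2$.** Apply Lemma 6 to the fields $H(\omega)V(\omega)$ and $H(-\omega)V(\omega)$. This term contributes at most $(\sigma-1)\int|V|^2|H|^2$.

**The term $K_3$.** This kernel is symmetric and nonnegative. For fixed $\omega$ and $y$, we have $\ell=\sqrt y\,\omega+\sqrt{1-y}\,\zeta$, with $\zeta$ a uniformly distributed unit tangent vector. So the mean of $(n\cdot\ell)^2$ is $y\Lambda^2+(1-y)|V|^2/(2\nu)$, and
$$\int K_3\,d\omega'=\varrho\big((\sigma-\tfrac12)|V|^2+\nu\Lambda^2\big)\le(\sigma-1)\,\varrho\big(\tfrac32|V|^2+\Lambda^2\big).$$
By the arithmetic–geometric mean inequality, $K_3$ contributes at most the integral of this function against $|H|^2$.

Altogether, the left side of (5) is at most
$$(\sigma-1)\Big[v_*S^\gamma\big((1+\tfrac32\varrho)(1+|V|^2)+\varrho\Lambda^2\big)\Big].$$
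Now $v_*=(1+\varrho)^{-1/2}$ and $1+\frac32\varrho\le(1+\varrho)^{3/2}$. Also $\phi_{1,2}=EU^0\pm k\Lambda$. Therefore
$$v_*\big((1+\tfrac32\varrho)(1+|V|^2)+\varrho\Lambda^2\big)\le(1+\varrho)(1+|V|^2)+\varrho\Lambda^2=\frac{2\phi_1\phi_2}S .$$
This proves (5). ∎

## 5. Proof of Theorem 3

Normalise $\|f\|=\|g\|=1$ and put $q=\mathcal Q/((2\pi)^{2d}\mathbf C)$. We must show that $q\le A_\gamma$.

Let $\mathbb E$ denote expectation when $\xi_1,\xi_2$ are independent, with densities $(2\pi)^{-d}|\hat f|^2\phi^{\gamma+1}$ and $(2\pi)^{-d}|\hat g|^2\phi^{\gamma+1}$. Put $x=v_1\cdot v_2$ and $\kappa=|v_1||v_2|$. We have
$$S\le\phi_1\phi_2(1-x),\qquad \frac{2|v_1||v_2|}{|v_1|+|v_2|}\le\sqrt\kappa\le\frac{1+\kappa}2,\qquad \frac{A_\gamma}{A_{\gamma-1}}=\frac{2(\sigma-1)}{\sigma+\nu-1}.$$
So Theorems 1 and 2 give
$$q\le\mathbb E\,\big(1-\tfrac\varepsilon2(1-\kappa)\big)(1-x)^\gamma\qquad(\gamma\ge0),\tag{12}$$
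$$q\le\frac{A_\gamma}{A_{\gamma-1}}\,\mathbb E\,(1-x)^{\gamma-1}\qquad(\gamma\ge1).\tag{13}$$
If $m>0$, then (12) is strict, and so is (13) for $\gamma>1$. We will also use
$$1-|\mu_1|=\frac{2\min(\nu,\gamma+1)}{\sigma+1}\ge\frac2{\sigma+1}.\tag{14}$$

For a function $K(\kappa,x)$, let $K^\circ(\kappa)=\int K(\kappa,\kappa\,\omega\cdot\omega')\,d\omega'$ be its angular average. If $|\hat f|$ is radial, then $\mathbb EK=\mathbb EK^\circ$.

**Lemma 7.** *Let $f=g$. Suppose $K=c_0(\kappa)-\sum_{L\ge1}c_L(\kappa)x^L$ with uniform convergence, where each $c_L$, $L\ge1$, is a polynomial with nonnegative coefficients. Then $\mathbb EK\le\mathbb EK^\circ$.*

*Proof.* We have $\mathbb E\,\kappa^ix^L=|M|^2$ for the tensor $M=\mathbb E\,|v_1|^iv_1^{\otimes L}$. Also $\mathbb E(\kappa^ix^L)^\circ=|M_0|^2$, where $M_0$ is the orthogonal projection of $M$ onto the rotation-invariant tensors. Since $|M_0|\le|M|$, the claim follows. ∎

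Let $h_\gamma$ be the angular average of $(1-x)^\gamma$. Then $h_\gamma(1)=A_\gamma$, and for $\gamma>0$,
$$h_\gamma'(1)=\gamma(A_\gamma-A_{\gamma-1})=\frac{\gamma(\gamma-1)}{2(\nu+\gamma-1)}A_\gamma.\tag{15}$$

**Step 1: (a) for $0\le\gamma\le1$, and (c).** The case $\gamma=0$ is immediate from (12).

Let $0<\gamma\le1$. All nonconstant Taylor coefficients of $(1-x)^\gamma$ are nonpositive. So Lemma 7, or radiality, gives
$$q\le\mathbb E\,\big(1-\tfrac\varepsilon2(1-\kappa)\big)h_\gamma(\kappa).$$
Since $\sigma\ge1+\gamma$, (14) yields
$$\frac{\gamma(1-\gamma)}{\sigma-1}\le\frac{(1-\gamma)(2+\gamma)}{\sigma+1}\le\frac2{\sigma+1}\le\varepsilon .$$
The function $h_\gamma$ is concave, so (15) gives $h_\gamma(\kappa)\le A_\gamma(1+\frac\varepsilon2(1-\kappa))$. Hence $q\le A_\gamma$.

For $\gamma\ge1$, the function $h_\gamma$ is even and convex, so $h_\gamma\le A_\gamma$. With (12), this completes (c).

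**Step 2: (a) for $1<\gamma\le2$.** Take $\varepsilon=1-|\mu_2|$. Add $2-\gamma$ times (12) to $\gamma A_{\gamma-1}/A_\gamma$ times (13), and use $(1-x)^\gamma\ge1-\gamma x$ in the term containing $\varepsilon$. With $h=(2-\gamma)h_\gamma+\gamma h_{\gamma-1}$, we obtain $q\,h(1)/A_\gamma\le\mathbb EK$, where
$$K=(2-\gamma)(1-x)^\gamma+\gamma(1-x)^{\gamma-1}-\tfrac{(2-\gamma)\varepsilon}2(1-\kappa)(1-\gamma x).$$
The weights are chosen so that
$$(2-\gamma)(1-x)^\gamma+\gamma(1-x)^{\gamma-1}=2-\gamma x-\sum_{L\ge3}(L-2)\frac{(-\gamma)_L}{L!}x^L .$$
Here $(-\gamma)_L\ge0$ for $L\ge3$. The coefficient of $x$ in $K$ is $-\gamma\big(1-\frac{(2-\gamma)\varepsilon}2(1-\kappa)\big)$. So Lemma 7 applies, with
$$K^\circ=h(\kappa)-\tfrac{(2-\gamma)\varepsilon}2(1-\kappa).$$

The series also shows that $h$ is concave on $[0,1]$. By (15),
$$-h'(1)=\frac{2-\gamma}2\,\Theta,\qquad \Theta=A_{\gamma-1}\frac{\gamma(\gamma-1)(3-\gamma)}{(\sigma-2)(\sigma+\nu-1)} .$$
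Thus $K^\circ\le h(1)$, and hence $q\le A_\gamma$, provided $\Theta\le\varepsilon$. We check this in two cases.

* Let $d\ge4$. Jensen's inequality gives $A_{\gamma-1}\le1$. Also $\frac{\gamma-1}{\sigma-2}\le\frac1\nu\le\frac23$ and $\gamma(3-\gamma)\le\frac94$. Hence $\Theta\le\frac3{2\sigma+1}\le\frac2{\sigma+1}\le\varepsilon$.
* Let $d=3$ and $\theta=\gamma-1\in(0,1]$. Then $A_\theta=2^\theta/(1+\theta)$, so
$$\Theta=2^\theta\,\frac{2-\theta}{2+\theta}\le(2/e)^\theta\le1-\frac\theta4,\qquad\text{while}\qquad \mu_2=\frac{\theta(1+\theta)}{(3+\theta)(4+\theta)}\le\frac\theta6 .$$

**Step 3: (b).** If $\beta\le0$, then every $\mu_L\ge0$. By (8),
$$\mathcal Q(f,g)\le\mathcal P(f,g)^2:=\int d\Sigma\sum_{L\text{ even}}\mu_L\|H_L\|_2^2,$$
with equality when $f=g$. The quantity $\mathcal P$ is a seminorm of the even part of $H$. This even part is the restriction of
$$\tfrac12(F\otimes G+G\otimes F)=\tfrac14\big((F+G)^{\otimes2}-(F-G)^{\otimes2}\big).$$
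By (a) and the parallelogram law,
$$\mathcal P(f,g)\le\tfrac14\mathbf F^{1/2}\big(\|f+g\|^2+\|f-g\|^2\big)=\mathbf F^{1/2}.$$

**Step 4: optimality and extremisers.** By scaling, the best constant is the same for all $m>0$. Let $q(m)$ be the value of $q$ for $F=G$ proportional to $e^{-\phi/2}$. Then $H$ is constant on each sphere, so
$$q(m)=\mathbb E\,v_*S^\gamma(\phi_1\phi_2)^{-\gamma}.\tag{16}$$
By dominated convergence, $q(m)\to q(0)=A_\gamma$ as $m\to0$. So $\mathbf F$ is optimal. For $m>0$, the strictness of (12) and (13) excludes extremisers in all three cases.

Finally let $m=0$ and $1<\gamma\le2$, and suppose equality holds in (a). Then equality holds in (13), and hence in the bound for $K_1$. Since $H$ is even, (11) forces $H$ to be constant on almost every sphere. Thus equality holds in (1). By [BJO, Theorem 1], this happens exactly when
$$\hat f=C|\xi|^{-1}e^{-\alpha|\xi|+b\cdot\xi},\qquad b\in\mathbb C^d,\quad |\operatorname{Re}b|<\operatorname{Re}\alpha .$$
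Equality in Lemma 7 for the term $-\gamma x$ forces $\mathbb Ev_1=0$. The density of $v_1$ on the unit sphere is proportional to $(\operatorname{Re}\alpha-\operatorname{Re}b\cdot v_1)^{-(d-1+\gamma)}$, so $\operatorname{Re}b=0$.

Conversely, for such $f$ the function $H$ is constant on each sphere and $v_1$ is uniformly distributed. Hence $q=A_\gamma$. ∎

## 6. Proof of Proposition 4

**(i)** Formula (16) also holds for $d=2$. Put $M=2E$. Then $dp_1dp_2=\frac{2\pi}M\,dP\,d\omega$ and $dP=M^2\,dM\,dU$, where $dU=d\vec U/U^0$. Since $\int e^{-MU^0}dU=2\pi e^{-M}/M$, we get $q(m)=N(m)/D(m)^2$ with
$$N(m)=2^{-\gamma}\int_{2m}^\infty e^{-M}M^{2\gamma}\Big(1-\frac{4m^2}{M^2}\Big)^{\gamma+\frac12}dM,\qquad D(m)=\int_m^\infty e^{-r}r^\gamma\,dr .$$
As $0<\gamma<1$, we can choose $\tau$ with $1+\gamma<\tau<\min(2,1+2\gamma)$. For small $m$,
$$0\le N(0)-N(m)\lesssim\int_0^\infty e^{-M}M^{2\gamma}(m/M)^\tau\,dM\lesssim m^\tau,\qquad D(0)-D(m)\gtrsim m^{1+\gamma}.$$
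Hence $q(m)>q(0)=A_\gamma$ for small $m>0$. Scaling gives the claim for every $m>0$.

**(ii)** Take $F=G$ proportional to $e^{-\tau\phi}$ and let $\tau\to\infty$. Then $q$ is again given by the right side of (16), and the distribution of $(\xi_1,\xi_2)$ concentrates at the origin. Since $\gamma<-\frac12$, the integrand
$$S^{\gamma+1/2}(S+2m^2)^{-1/2}(\phi_1\phi_2)^{-\gamma}$$
tends to infinity there. Thus $q\to\infty$. ∎
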